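\documentclass[preprint,12pt]{elsarticle}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\zd}{{\ZZ^d}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fb}{\overline{\F}}
\newcommand{\Ft}{\widetilde{\F}}
\newcommand{\ent}{\mathcal{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\al}{\mathrm{al}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ann}{\mathrm{Ann}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\begin{frontmatter}
\title{Deciding the Dynamics of Group Cellular Automata on Arbitrary Group Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

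\begin{abstract}
We prove that every group shift, in any dimension and over any finite group, has a computable series of subgroups which decomposes all its group cellular automata at once. Each factor of the series is a direct product of copies of one simple group. An automaton is surjective, injective, pre-injective, equicontinuous, topologically transitive, strongly transitive, expansive, or positively expansive if and only if the automata it induces on all the factors are so, and its topological entropy is the sum of theirs. As a consequence, all these properties are decidable and the entropy is computable. Decompositions of this kind were available for full shifts. For general group shifts, our result settles the decision problems for transitivity, mixing and pre-injectivity left open by B\'eaur and Kari. The main step is an algorithm computing the closed commutator subgroup of a group shift.
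\end{abstract}
\end{frontmatter}

\section{Introduction}

A cellular automaton (CA) is specified by a finite local rule, but little of its long-term behavior can be deduced from that rule by an algorithm. Already in dimension one, topological entropy is uncomputable~\cite{HKC}, and transitivity and sensitivity are undecidable~\cite{Luk}. The situation is better for group cellular automata (GCA), whose states form a finite group $G$ and whose global rule is a homomorphism.

Castronuovo, Dennunzio and Margara~\cite{CDM} studied GCA on the full shift $G^\ZZ$ by cutting the alphabet $G$ along fully invariant subgroups. Their main theorem~\cite[Thm.~9]{CDM} says that a GCA is injective, surjective, or equicontinuous exactly when all the resulting pieces are, that entropy adds up over the pieces, and that transitivity of the pieces implies transitivity of the whole.

This program has since been carried much further on full shifts. Expansivity is decidable in dimension one~\cite{CDMexp}. In every dimension, transitivity~\cite{CDMtr} and strong transitivity~\cite{CDMst} are decidable, while entropy is computable and vanishes only for equicontinuous GCA~\cite{CDKM}.

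The general phase space for a GCA is a \emph{group shift}, that is, a closed shift-invariant subgroup $X$ of $G^\zd$. Kernels, images, limit sets and sets of space-time diagrams of GCA are group shifts, and usually not full ones. B\'eaur and Kari~\cite{BK} proved that injectivity, surjectivity, equicontinuity and nilpotency are decidable in this generality, and left open pre-injectivity, transitivity and mixing. Transitivity on group shifts is posed again in the conclusions of~\cite{CDMtr}, together with the question of which group shifts admit a decomposition approach.

In this paper we show that all of them do. From $X$ alone we compute a series $X=X_0>X_1>\dots>X_r=\{e\}$, preserved by every GCA on $X$, whose factors are products of copies of a simple group. Our main result (Theorem~\ref{main}) states that each of the eight properties listed in the abstract holds for a GCA if and only if it holds on every factor, that each is decidable, and that the entropy is computable. The entropy is infinite or the logarithm of an integer, and it is zero exactly for equicontinuous GCA. No assumption is made on the dimension, the group, the shift, or the automaton. We also decide openness, and we answer Question~1 of~\cite{CDM} for every invariant normal subgroup; the verbal case is in~\cite{CDMtr}.

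The idea that verbal subgroups preserve transitivity comes from~\cite{CDMtr}. On a group shift, however, verbal subgroups of the alphabet no longer work (Example~\ref{ex1}), and one needs the closed verbal subgroups of $X$ itself. These cannot be read off the alphabet, and their elements need not be products of boundedly many word values (Example~\ref{ex2}). The closed commutator subgroup is easy to approximate from above, but one has to recognize when the approximation has become exact. Our main new tool (Theorem~\ref{comm}) solves this problem. It relies on the effective projections of~\cite{BK}, applied to tensor powers of $X$ in higher dimension, and on coprime action and transfer. For the non-algorithmic structure theory of group shifts we refer to~\cite{Kit,KS,Sch,Wib}.

\smallskip
The paper proceeds as follows. Section~\ref{groups} collects the facts about groups that we need, and Section~\ref{shifts} those about group shifts and GCA. Section~\ref{quot} shows how dynamical properties behave under quotients by verbal subgroups. Section~\ref{algo} constructs the decomposition, analyzes its factors, and proves the decidability results. Section~\ref{concl} lists what remains open.

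\section{Preliminary results on groups}\label{groups}

Subgroups of profinite groups are closed, homomorphisms are continuous, and ``generated'' means topologically generated. In particular, $X'$ is the \emph{closed} commutator subgroup of $X$. A subgroup of $X$ is \emph{verbal} if it is generated by the values in $X$ of some set of group words. A verbal subgroup is normal and is mapped into itself by every endomorphism. A \emph{law} of a group is a word all of whose values in that group equal the identity $e$.

\begin{lemma}\label{simple}
Let $X$ be a profinite group and $S$ a finite non-abelian simple group.\\
$(1)$ If $K_1,\dots,K_n\trianglelefteq X$ and a surjection $\varphi:X\to S$ is trivial on $\bigcap_jK_j$, then it is trivial on some $K_j$.\\
$(2)$ If $U_i$, $i\in I$, are distinct open normal subgroups with $X/U_i\cong S$, then $X\to\prod_iX/U_i$ is surjective.\\
$(3)$ The open normal subgroups of $S^I$ are the kernels $U_J$ of the projections $S^I\to S^J$, with $J\subseteq I$ finite.
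\end{lemma}
\begin{proof}
$(1)$ Otherwise $\varphi(K_j)=S$ for every $j$. Since $S$ is perfect, $\varphi$ maps the iterated commutator $[K_1,\dots,K_n]\leq\bigcap_jK_j$ onto $S$, a contradiction.\\
$(2)$ By $(1)$, an intersection of finitely many $U_j$ with $j\neq i$ maps onto $X/U_i$. This gives the claim for finite $I$, and compactness gives it in general.\\
$(3)$ An open subgroup contains some $U_J$, and the normal subgroups of $S^J$ are its subproducts.
\end{proof}

The next lemma recalls two classical tools.

\begin{lemma}\label{finite}
Let $q$ be a prime.\\
$(1)$ If a finite $q$-group $Q$ acts on a finite abelian group $B$ of order prime to $q$, then $B=[B,Q]\times C_B(Q)$.\\
$(2)$ Let $P$ be a subgroup of a finite group $Q$, of index prime to $q$. If $z\in P\cap Q'$ is a $q$-element central in $Q$, then $z\in P'$.
\end{lemma}
\begin{proof}
For $(1)$ see~\cite[Thm.~5.2.3]{Gor}. For $(2)$, the transfer $Q\to P/P'$ is trivial on $Q'$ and sends the central element $z$ to $z^{[Q:P]}P'$.
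\end{proof}

Let $X$ be a non-trivial profinite group. Let $S(X)$ be a finite simple quotient of $X$ of least order, ties being broken in any fixed way. We denote by $V(X)$ the verbal subgroup of $X$ defined by the laws of $S(X)$.

\begin{lemma}\label{radical}
$V(X)$ is the intersection of the kernels of all the surjections $X\to S(X)$.
\end{lemma}
\begin{proof}
Put $S=S(X)$. Each of these kernels contains $V(X)$, so it suffices to show that every finite quotient $Q$ of $X/V(X)$ is a power of $S$. This is clear if $S$ is cyclic, so let $S$ be non-abelian.

Since $Q$ satisfies the laws of $S$, by Birkhoff's theorem it is a quotient of a subgroup $L$ of some $S^n$. Let $L_1$ be the projection of $L$ to those coordinates which $L$ maps onto, and $L_2$ its projection to the others. Then $L_1$ is a power of $S$, while the composition factors of $L_2$ have order less than $|S|$. Thus $L=L_1\times L_2$ by Goursat's lemma.

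If $K\trianglelefteq L$ has projection $K_1$ to $L_1$, then $K_1=[K_1,L_1]=[K,L_1]\leq K$. Hence $Q\cong S^k\times Q_2$, where $Q_2$ is a quotient of $L_2$. As $Q_2$ is also a quotient of $X$, the minimality of $|S|$ forces $Q_2=\{e\}$.
\end{proof}

\section{About group shifts and GCA}\label{shifts}

\subsection{Group shifts}

Let $G$ be a finite group and $d\geq1$. The shifts act on $G^\zd$ by $\sigma^v(x)_w=x_{v+w}$. A configuration is \emph{finite} if it differs from $e$ in finitely many cells. For a group shift $X\leq G^\zd$ and a finite set $D\subseteq\zd$, the restrictions to $D$ form a subgroup $X|_D\leq G^D$, and $X'|_D=(X|_D)'$. The \emph{alphabet} of $X$ is $\al(X)=\{x_0:x\in X\}$.

We put $D_n=[-n,n]^d\cap\zd$, and we denote by
\[
h(X)=\lim_{n\to\infty}\frac{\log\bigl|X|_{D_n}\bigr|}{|D_n|}
\]
the \emph{spatial entropy} of $X$. A \emph{morphism} is a shift-commuting homomorphism between group shifts. In algorithms, a morphism is given by a local rule, and a group shift by a finite set of forbidden patterns. We use the following known results.

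\begin{proposition}\label{known}
$(1)$ {\rm\cite{KS}} For every group shift $X$ there is a finite $D$ such that $X=\{x\in G^\zd:\sigma^v(x)|_D\in X|_D\text{ for all }v\}$. There is no infinite strictly decreasing chain of group shifts in $G^\zd$.\\
$(2)$ {\rm\cite{BK}} The groups $X|_D$ are computable, and inclusion of group shifts is decidable. One can compute intersections of group shifts, their images and preimages under morphisms, and their restrictions to a sublattice $\ZZ^k\times\{0\}$.\\
$(3)$ {\rm\cite[Thm.~14.1]{Sch}} If $\varphi:X\to Y$ is a surjective morphism, then $h(X)=h(\Ker\varphi)+h(Y)$.
\end{proposition}

Quotients are computable as well. Let $N\trianglelefteq X$ be group shifts, and let $D$ contain the domains of the forbidden patterns of $N$. The map sending $x$ to the configuration $v\mapsto\sigma^v(x)|_D\,N|_D$ is a morphism $X\to(X|_D/N|_D)^\zd$ with kernel $N$, and we identify $X/N$ with its image. Equality of two morphisms is a finite check on patterns. Therefore a morphism induced on a quotient can be found by enumerating local rules.

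A closed subgroup of $G^\zd$ invariant under $m\zd$ will be called an \emph{$m$-shift}. Grouping the cells into cubes of side $m$ turns it into a group shift, so all the above applies to $m$-shifts too.

Let $S$ be a finite non-abelian simple group, $\Lambda\leq\zd$, and $\alpha:\Lambda\to\Aut(S)$ a homomorphism. We define the group shift
\[
S(\Lambda,\alpha)=\{y\in S^\zd:\ y_{v+\lambda}=\alpha(\lambda)(y_v)\text{ for all }v\in\zd,\ \lambda\in\Lambda\}.
\]
Restriction to a transversal of $\Lambda$ identifies it with the group $S^{\zd/\Lambda}$.

\begin{lemma}\label{induced}
If $T$ is a group shift with $\al(T)=S$, then $T=S(\Lambda,\alpha)$ for a pair $(\Lambda,\alpha)$ that can be computed from $T$.
\end{lemma}
\begin{proof}
Let $K_v$ be the kernel of $y\mapsto y_v$ on $T$. The shifts permute these kernels. Let $\Lambda$ be the stabilizer of $K_0$. For $\lambda\in\Lambda$ there is a unique $\alpha(\lambda)\in\Aut(S)$ with $y_\lambda=\alpha(\lambda)(y_0)$ on $T$. By shift invariance, $\alpha$ is a homomorphism and $T\leq S(\Lambda,\alpha)$. The $K_v$ with $v$ in a transversal of $\Lambda$ are distinct, so Lemma~\ref{simple}(2) gives equality. The pair is found by enumerating all pairs and testing equality with $T$.
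\end{proof}

\subsection{GCA}

A \emph{GCA} on $X$ is a morphism $\F:X\to X$. Equicontinuity, sensitivity and topological entropy $\ent(\F)$ have their usual meaning. We say that $\F$ is
\begin{itemize}
\item \emph{pre-injective} if $\Ker\F$ contains no non-trivial finite configuration;
\item \emph{transitive} if for all non-empty open $O_1,O_2$ we have $\F^n(O_1)\cap O_2\neq\emptyset$ for some $n>0$, and \emph{mixing} if this holds for all large $n$;
\item \emph{strongly transitive} if $\bigcup_{n\geq0}\F^n(O)=X$ for all non-empty open $O$;
\item \emph{positively expansive} if $\bigcap_{n\geq0}\F^{-n}(U)=\{e\}$ for some open $U\trianglelefteq X$;
\item \emph{expansive} if it is bijective and $\bigcap_{n\in\ZZ}\F^{-n}(U)=\{e\}$ for some open $U\trianglelefteq X$.
\end{itemize}
The open normal subgroups $U$ form a basis of neighborhoods of $e$. Hence the last two definitions agree with the metric ones, $\F$ is equicontinuous if and only if every $\bigcap_{n\geq0}\F^{-n}(U)$ is open, and
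\begin{equation}\label{entropy}
\ent(\F)=\sup_U\ \lim_{n\to\infty}\frac1n\log\Bigl[X:\bigcap_{0\leq j<n}\F^{-j}(U)\Bigr].
\end{equation}
Equicontinuity means that all the iterates of $\F$ have local rules with a common neighborhood. It is therefore equivalent to $\F^a=\F^b$ for some $a<b$.

\begin{proposition}[\cite{BK}]\label{bk}
An injective GCA on a group shift is surjective, and a surjective one has dense periodic orbits. Every GCA on a group shift is either equicontinuous or sensitive.
\end{proposition}

\section{Dynamical properties of GCA through verbal quotients}\label{quot}

Throughout this section $\F$ is a GCA on a group shift $X\leq G^\zd$. We first restate three properties in algebraic terms. The first lemma is the classical ergodicity criterion for compact groups (cf.~\cite[Sect.~1]{Sch}), and the second appears for full shifts in~\cite{CDMst}.

\begin{lemma}\label{trans}
The following statements are equivalent:\\
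$(1)$ $\F$ is transitive;\\
$(2)$ $\F$ is surjective, and no proper open $U\trianglelefteq X$ satisfies $\F^{-n}(U)=U$ with $n\geq1$;\\
$(3)$ $\F$ preserves the Haar measure and is strongly mixing for it;\\
$(4)$ $\F$ is mixing.\\
In particular, they are equivalent to ergodicity, weak mixing and total transitivity.
\end{lemma}
\begin{proof}
$(1)\Rightarrow(2)$ The image $\F(X)$ is dense and closed. If $\F^{-n}(U)=U$, the clopen subgroup $\bigcap_{j<n}\F^{-j}(U)$ is mapped into itself by $\F$, so it equals $X$.\\
$(2)\Rightarrow(3)$ A surjective endomorphism preserves the Haar measure. Let $\pi$ be a non-trivial irreducible representation of $X$. The representations $\pi\circ\F^n$ are irreducible, and by $(2)$ their kernels $\F^{-n}(\Ker\pi)$ are pairwise distinct. Hence any fixed irreducible representation is inequivalent to $\pi\circ\F^n$ for all large $n$. Schur orthogonality and the Peter--Weyl theorem give strong mixing.\\
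$(3)\Rightarrow(4)\Rightarrow(1)$ These hold because the Haar measure has full support. The remaining properties lie between $(3)$ and $(1)$.
\end{proof}

\begin{lemma}\label{strong}
$\F$ is strongly transitive if and only if it is surjective and the subgroup $K(\F)=\bigcup_n\Ker\F^n$ is dense.
\end{lemma}
\begin{proof}
Let $\F$ be strongly transitive. Every non-empty open set meets $K(\F)$. A point $x\notin\F(X)$ could not be reached from the non-empty open set $X\setminus\{x\}$, so $\F$ is surjective. Conversely, given an open $U\trianglelefteq X$, density gives $n$ with $U\,\Ker\F^n=X$. Then $\F^n(xU)=X$ for every $x$.
\end{proof}

\begin{lemma}\label{homoclinic}
A group shift $Y$ contains a non-trivial finite configuration if and only if $h(Y)>0$. Thus $\F$ is pre-injective if and only if $h(\Ker\F)=0$.
\end{lemma}
\begin{proof}
Products of disjoint translates of such a configuration give $h(Y)>0$. Suppose that there is none, and let $r$ bound the diameters of the forbidden patterns of $Y$. If $y\in Y$ is trivial on $D_{n+r}\setminus D_n$, then replacing $y$ by $e$ outside $D_n$ gives a finite element of $Y$. Hence $y$ is trivial on $D_n$. So $Y|_{D_{n+r}}$ embeds in $G^{D_{n+r}\setminus D_n}$, and $h(Y)=0$.
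\end{proof}

If $N\trianglelefteq X$ is a group shift with $\F(N)\leq N$, we write $\Fb$ and $\Ft$ for the GCA induced on $N$ and on $X/N$, as in~\cite{CDM}. By a \emph{basic property} we mean one of the following: surjectivity, injectivity, pre-injectivity, equicontinuity, transitivity, strong transitivity, positive expansivity, expansivity.

\begin{theorem}\label{transfer}
Let $N\trianglelefteq X$ be a group shift with $\F(N)\leq N$.\\
$(1)$ If $\Fb$ and $\Ft$ have a basic property, then so does $\F$.\\
$(2)$ If $N$ is verbal in $X$ and $\F$ has a basic property, then so do $\Fb$ and $\Ft$.\\
$(3)$ $\ent(\F)=\ent(\Fb)+\ent(\Ft)$.
\end{theorem}
\begin{proof}
Item $(3)$ is the addition theorem for endomorphisms of compact groups (\cite{Yuz}; see also~\cite[Thm.~4.3.4]{DGB}). We prove $(1)$ and $(2)$ one property at a time.

\smallskip\noindent\emph{Surjectivity.} $(1)$ We have $\F(X)N=X$ and $N\leq\F(X)$. $(2)$ Clearly $\Ft$ is surjective. The closed subgroup $\F(N)$ contains all the word values generating $N$, so it equals $N$.

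\smallskip\noindent\emph{Injectivity.} $(1)$ An element of $\Ker\F$ lies in $N$, and hence is trivial. $(2)$ Clearly $\Fb$ is injective. By Proposition~\ref{bk}, $\F$ is bijective. So $\F(N)=N$ and $\F^{-1}(N)=N$, that is, $\Ft$ is injective.

\smallskip\noindent\emph{Pre-injectivity.} $(1)$ Argue as for injectivity, since morphisms preserve finite configurations. $(2)$ Clearly $\Fb$ is pre-injective. Put $Y=\F^{-1}(N)$, so that $\Ker\Ft=Y/N$. By Proposition~\ref{known}(3) and Lemma~\ref{homoclinic},
\[
h(N)+h(\Ker\Ft)=h(Y)=h(\Ker\F)+h(\F(Y))\leq h(N).
\]
Hence $h(\Ker\Ft)=0$.

\smallskip\noindent\emph{Equicontinuity.} $(1)$ Choose a power $\Phi=\F^k$, $k\geq1$, which is idempotent on both $N$ and $X/N$. Given $x$, write $\Phi^2(x)=\Phi(x)y$ with $y\in N$. Then $\Phi^{j+2}(x)=\Phi^{j+1}(x)\Phi(y)$ for $j\geq1$, and so $\Phi^{j+2}(x)=\Phi^2(x)\Phi(y)^j$. Taking $j=|G|$ gives $\Phi^{|G|+2}=\Phi^2$. $(2)$ An identity $\F^a=\F^b$ passes to $\Fb$ and $\Ft$.

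\smallskip\noindent\emph{Transitivity.} We use Lemma~\ref{trans}; surjectivity has already been dealt with. $(1)$ Let $U\trianglelefteq X$ be open with $\F^{-n}(U)=U$. Then $\Fb^{-n}(U\cap N)=U\cap N$, so $N\leq U$. Next $\Ft^{-n}(U/N)=U/N$, so $U=X$.

$(2)$ Transitivity passes to the factor $\Ft$. Let $U\trianglelefteq N$ be open with $\Fb^{-n}(U)=U$, and let $w$ be one of the words defining $N$, in $k$ variables. The set $\{\mathbf x\in X^k:w(\mathbf x)\in U\}$ is clopen, non-empty, and mapped into itself by $\F^n\times\dots\times\F^n$. This product is transitive because $\F$ is mixing, so the set is all of $X^k$. Hence $U=N$.

\smallskip\noindent\emph{Strong transitivity.} We use Lemma~\ref{strong}. $(1)$ The closure of $K(\F)$ contains $N$. If $\F^n(x)\in N$, then $\F^n(x)=\F^n(y)$ for some $y\in N$, so $x\in K(\F)N$. Thus $K(\F)$ maps onto the dense subgroup $K(\Ft)$, and its closure is $X$. $(2)$ The image of $K(\F)$ is dense in $X/N$ and lies in $K(\Ft)$. The values of the defining words on the dense subgroup $K(\F)$ generate $N$, and they lie in $K(\Fb)$.

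\smallskip\noindent\emph{Positive expansivity and expansivity.} Bijectivity, where required, has been dealt with. $(1)$ Take an open $U\trianglelefteq X$ so small that $U\cap N$ and $UN/N$ witness the property for $\Fb$ and $\Ft$. An orbit contained in $U$ lies in $N$, and then it is trivial.

$(2)$ The claim for $\Fb$ is clear. Let $U$ witness the property for $\F$, and put $A=X/U$. The map $x\mapsto(\F^n(x)U)_n$ embeds $X$ in $A^\NN$ (resp., $A^\ZZ$) and turns $\F$ into the shift. It suffices to find $k$ such that $N$ consists of all the sequences whose blocks of length $k+1$ lie in $N|_{[0,k]}$. Indeed, the image in $X/N$ of $\{x\in X:x|_{[0,k]}\in N|_{[0,k]}\}$ is then a witness for $\Ft$.

In the two-sided case $\F(N)=N$, and $k$ exists by Proposition~\ref{known}(1). In the one-sided case, the groups $C_j=\{a:(e,\dots,e,a)\in N|_{[0,j]}\}$ decrease with $j$, so they are constant from some $k$ on. Let all the blocks of length $k+1$ of $x$ lie in $N|_{[0,k]}$, and suppose that $x$ agrees with $y\in N$ on $[0,j-1]$, where $j>k$. Then $(y^{-1}x)_j\in C_k=C_j$, so $x|_{[0,j]}\in N|_{[0,j]}$. By induction and compactness, $x\in N$.
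\end{proof}

In item $(2)$ the subgroup must be verbal in $X$. Being cut out by a verbal subgroup of the alphabet is not enough.

\begin{example}\label{ex1}
Let $Q$ be the dihedral group of order $8$, with center $\langle z\rangle$, and let $G=Q\times Q\times\ZZ/2\ZZ$. Let $X\leq G^\ZZ$ be the image of the injective morphism
\[
Q^\ZZ\times(\ZZ/2\ZZ)^\ZZ\to G^\ZZ,\qquad(g,y)\mapsto(g_n,\ g_{n+1}z^{y_n},\ y_{n+1}-y_n)_{n\in\ZZ}.
\]
Then $\al(X)=G$, and the shift is a transitive GCA on $X$. The subgroup $X\cap(G')^\ZZ$ corresponds to the pairs with $g\in\langle z\rangle^\ZZ$ and $y$ constant. The shift is not transitive on it.
\end{example}

\section{Algorithmic decomposition of a group shift}\label{algo}

\subsection{Computing the commutator subgroup}

We treat three special cases in turn and then reduce the general case to them. We repeatedly use the following observation: if $W\trianglelefteq X$ is a known group shift contained in $X'$, then $X'$ is the preimage of $(X/W)'$.

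The starting point is a construction in linear algebra. Let $E$ be a finite $\Fp$-vector space. The continuous linear forms on $E^\zd$ are the finite sums of forms in single cells. If $Y\leq E^\zd$ is a group shift and $D$ is as in Proposition~\ref{known}(1), the annihilator $Y^\perp$ is spanned by the translates of a basis of $(Y|_D)^\perp$.

\begin{lemma}\label{tensor}
Let $Y\leq E^\zd$ be a group shift and $\beta:E^c\to C$ a multilinear map to a finite $\Fp$-vector space. The group shift $W\leq C^\zd$ generated by the configurations $v\mapsto\beta(y^1_v,\dots,y^c_v)$, with $y^1,\dots,y^c\in Y$, is computable.
\end{lemma}
\begin{proof}
Let $\Omega$ be the space of continuous linear forms on $E^\zd$. Taking tensor products over $\Fp$, the corresponding space for $(E^{\otimes c})^{\ZZ^{cd}}$ is $\Omega^{\otimes c}$. Let
\[
J=\sum_{j=1}^c\Omega^{\otimes(j-1)}\otimes Y^\perp\otimes\Omega^{\otimes(c-j)}.
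\]
This space is spanned by the $\ZZ^{cd}$-translates of finitely many explicit tensors. They have a generator of $Y^\perp$ in one place, and forms in the cell $0$ in all the others. Hence $Z=J^\perp$ is a $cd$-dimensional group shift that we can write down.

Now $\Omega^{\otimes c}/J=(\Omega/Y^\perp)^{\otimes c}$, and $Y$ is the full linear dual of $\Omega/Y^\perp$. Every non-zero tensor is detected by a product of linear functionals. Therefore $J$ is exactly the annihilator of the arrays
\[
(v_1,\dots,v_c)\mapsto y^1_{v_1}\otimes\dots\otimes y^c_{v_c}\qquad(y^1,\dots,y^c\in Y),
\]
and these arrays generate $Z$. Consequently, $W$ is obtained by restricting $Z$ to the diagonal $\{(v,\dots,v)\}$ and applying, cell by cell, the linear map $E^{\otimes c}\to C$ defined by $\beta$. After a change of basis of $\ZZ^{cd}$ the diagonal is a coordinate sublattice, so both steps are effective by Proposition~\ref{known}(2).
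\end{proof}

\begin{lemma}\label{nilpotent}
If $G=\al(X)$ is nilpotent, then $X'$ is computable.
\end{lemma}
\begin{proof}
Let $c$ be the nilpotency class of $G$. If $c\leq1$, then $X'=\{e\}$. Otherwise, let $m$ be the exponent of the last non-trivial term $\gamma_c(G)$ of the lower central series. We argue by lexicographic induction on $(c,m)$.

Choose a prime $p$ dividing $m$, and put $w=[g_1,\dots,g_c]^{m/p}$. On $G$, this word is a homomorphism in each variable, with values in the central subgroup $C=\{z\in\gamma_c(G):z^p=e\}$. So it factors through a multilinear map $E^c\to C$, where $E=G/G'G^p$. Lemma~\ref{tensor}, applied to the image of $X$ in $E^\zd$, computes the verbal subgroup $W\leq X'$ defined by $w$.

The alphabet of $X/W$ is a quotient of $X$ in which $w$ is a law. Either its class is less than $c$, or its class is $c$ and the exponent of its $\gamma_c$ divides $m/p$. By induction we can compute $(X/W)'$, and hence $X'$.
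\end{proof}

\begin{lemma}\label{coprime}
If $X$ has an abelian normal subgroup whose quotient is a pro-$q$ group, $q$ prime, then $X'$ is computable.
\end{lemma}
\begin{proof}
The group $G=\al(X)$ has an abelian normal subgroup with quotient a $q$-group. The elements of order prime to $q$ in that subgroup form a subgroup $B\trianglelefteq G$, and $G/B$ is a $q$-group. Put $K=[B,G]$ and $W=X\cap K^\zd$. By Lemma~\ref{finite}(1), $C_K(G)=\{e\}$.

For a finite $D$, the group $X|_D$ acts on $W|_D\leq K^D$ through a subgroup of $(G/B)^D$, which is a $q$-group. Since $X$ maps onto $G$ in every cell, each coordinate of a fixed element lies in $C_K(G)$. So there are no non-trivial fixed elements, and Lemma~\ref{finite}(1) gives $W|_D=[W|_D,X|_D]\leq X'|_D$. As $D$ is arbitrary, $W\leq X'$.

Finally, $X/W$ is the image of $X$ in $(G/K)^\zd$. The group $G/K$ is nilpotent, because $B/K$ is central with quotient a $q$-group. Lemma~\ref{nilpotent} applies.
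\end{proof}

\begin{lemma}\label{sylow}
Suppose that we are given a morphism from $X$ onto $T=S(\Lambda,\alpha)$ whose kernel $A$ is abelian. Then $X'$ is computable.
\end{lemma}
\begin{proof}
We compute $X'\cap A$ from periodic Sylow subgroups of $T$, and then use it as a stopping test.

\smallskip\noindent\emph{Step 1: periodic Sylow subgroups.} Let $k$ be the order of the torsion subgroup of $\zd/\Lambda$, and put $m=k\,|\Aut(S)|$. If $mv\in\Lambda$, then $kv\in\Lambda$, and so $\alpha(mv)$ is the identity. Hence $\alpha$ extends to a homomorphism on $\Gamma=\Lambda+m\zd$ which is trivial on $m\zd$.

Fix a prime $q$. Choose Sylow $q$-subgroups $Q_v\leq S$ for $v$ in a transversal of $\Gamma$, and set $Q_{v+\gamma}=\alpha(\gamma)(Q_v)$ for $\gamma\in\Gamma$. Then $\{y\in T:y_v\in Q_v\text{ for all }v\}$ is an $m$-shift. Under $T\cong S^{\zd/\Lambda}$, it is a product of Sylow $q$-subgroups, one in each factor. Let $P_q$ be its preimage in $X$. Note that $P_q=A$ if $q$ does not divide $|S|$.

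By Lemma~\ref{coprime} we can compute each $P_q'$. Hence we can compute the $m$-shift
\[
B=\prod_{q\text{ dividing }|S|}(P_q'\cap A),
\]
which is the image of a finite direct product under multiplication in the abelian group $A$.

\smallskip\noindent\emph{Step 2: $B=X'\cap A$.} Clearly $B\leq X'\cap A$. We have $[A,P_q]\leq B$ for every $q$. The $P_q$ generate $X$, since a finite group is generated by any choice of one Sylow subgroup for each prime. Thus $B\trianglelefteq X$, and $A/B$ is central in $X/B$.

The abelian group $X'\cap A$ has finite exponent, so it suffices to show that each of its elements $z$ of prime power order lies in $B$. Let $q$ be the prime, and let $U\trianglelefteq X$ be open with $B\leq U$. In $X/U$, the image of $z$ is central and lies in the commutator subgroup. It also lies in the image of $P_q$, whose index is prime to $q$. By Lemma~\ref{finite}(2), $z\in P_q'U$. Intersecting over all such $U$ gives $z\in P_q'B$. Hence $z\in P_q'B\cap A=(P_q'\cap A)B=B$.

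\smallskip\noindent\emph{Step 3: the stopping test.} Consider the computable group shifts
\[
N_n=\{x\in X:\ \sigma^v(x)|_{D_n}\in(X|_{D_n})'\text{ for all }v\}.
\]
They contain $X'$, and they equal $X'$ for large $n$ by Proposition~\ref{known}(1). So a search finds $n$ with $N_n\cap A=B$. Since $T'=T$, we have $X'A=X$. Therefore $N_n=X'(N_n\cap A)=X'B=X'$.
\end{proof}

\begin{theorem}\label{comm}
There is an algorithm which, given a group shift $X$ in any dimension, computes its closed commutator subgroup $X'$.
\end{theorem}
\begin{proof}
We use induction on the order of $G=\al(X)$, the case $G=\{e\}$ being trivial. Let $H$ be a maximal normal subgroup of $G$, and put $Y=X\cap H^\zd$. By induction we compute $Y'$, which is normal in $X$ and contained in $X'$.

The group shift $X/Y'$ has the abelian normal subgroup $Y/Y'$. The quotient by this subgroup is the image of $X$ in $(G/H)^\zd$, and its alphabet is the simple group $G/H$. If $G/H$ is cyclic, Lemma~\ref{coprime} computes $(X/Y')'$. Otherwise, Lemmata~\ref{induced} and~\ref{sylow} do.
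\end{proof}

\subsection{The decomposition}

We call a non-trivial group shift \emph{elementary} if its alphabet is an elementary abelian $p$-group, or if it is a finite product $\prod_{j=1}^kS(\Lambda_j,\alpha_j)$ with $S$ non-abelian simple.

\begin{lemma}\label{step}
Given a non-trivial group shift $X$, one can compute $V(X)$ and a morphism with kernel $V(X)$ from $X$ onto an elementary group shift.
\end{lemma}
\begin{proof}
Let $G=\al(X)$. The cyclic simple quotients of $X$ are the groups $\ZZ/p\ZZ$ with $p$ dividing $|\al(X/X')|$, and we know these by Theorem~\ref{comm}. By Lemma~\ref{simple}(1), a surjection from $X$ to a non-abelian simple group has the form $x\mapsto\psi(x_v)$, for a cell $v$ and a surjection $\psi$ defined on $G$. So we can determine $S=S(X)$.

If $S=\ZZ/p\ZZ$, then $V(X)$ is the preimage in $X$ of the image of the morphism $x\mapsto x^p$ of $X/X'$. The quotient $X/V(X)$ is abelian of exponent $p$.

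If $S$ is non-abelian, Lemma~\ref{radical} gives $V(X)=X\cap H^\zd$, where $H$ is the intersection of the kernels of the surjections $\psi:G\to S$. Applied cell by cell, each $\psi$ maps $X$ onto some $S(\Lambda_\psi,\alpha_\psi)$, by Lemma~\ref{induced}. The shifts permute the kernels of the surjections $X\to S$, and each orbit contains the kernel of some $x\mapsto\psi(x_0)$. Choose one $\psi$ for each orbit. The resulting morphism $X\to\prod_\psi S(\Lambda_\psi,\alpha_\psi)$ has kernel $V(X)$, and it is surjective by Lemma~\ref{simple}(2). A choice with these two properties is found by testing all the sets of surjections $G\to S$.
\end{proof}

\begin{algorithm}[h]
\KwIn{A group shift $X$}
\KwOut{A series $X=X_0>\dots>X_r=\{e\}$ and its elementary factors $T_i\cong X_i/X_{i+1}$}
$X_0\gets X$; $i\gets0$\;
\While{$X_i\neq\{e\}$}{
 compute $X_i'$ by Theorem~\ref{comm}\;
 compute $X_{i+1}=V(X_i)$ and $X_i\to T_i$ by Lemma~\ref{step}\;
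 $i\gets i+1$\;
}
\caption{Decomposition}\label{decomp}
\end{algorithm}

Algorithm~\ref{decomp} halts by Proposition~\ref{known}(1). Each $X_{i+1}$ is verbal in $X_i$. Hence every GCA $\F$ on $X$ preserves the series and induces computable GCA $\F_i$ on the factors $T_i$. It remains to analyze GCA on elementary group shifts.

\subsection{The abelian factors}

Let $\F$ be a GCA on an abelian group shift $T$ of exponent $p$, and let $M=\Hom(T,\Fp)$. Put $R=\Fp[u_1^{\pm1},\dots,u_d^{\pm1}]$, and make $M$ an $R[t]$-module by $u^vm=m\circ\sigma^v$ and $tm=m\circ\F$. The module $M$ is finitely generated over $R$. A finite presentation over $R[t]$ is obtained from the generators of $T^\perp$ and the local rule of $\F$.

The next proposition is an instance of the dictionary between dynamics and associated primes developed in~\cite{KS,Sch}. On full shifts, the criteria for transitivity, strong transitivity and entropy reduce to those of~\cite{CDMtr,CDMst,CDKM}.

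\begin{proposition}\label{abelian}
$\F$ has a property in the left column if and only if every associated prime $\pp\subseteq R[t]$ of $M$ satisfies the condition in the right column.
\begin{center}
\begin{tabular}{l|l}
surjective & $t\notin\pp$\\
injective & $\pp+(t)=R[t]$\\
pre-injective & $t\notin\pp$ or $\pp\cap R\neq0$\\
equicontinuous & $\pp\cap\Fp[t]\neq0$\\
transitive & $\pp\cap\Fp[t]=0$\\
strongly transitive & $t\notin\pp$ and $\pp+(t)\neq R[t]$\\
positively expansive & $R[t]/\pp$ is a finitely generated $\Fp[t]$-module\\
expansive & $\pp+(t)=R[t]$ and $R[t]/\pp$ is a finitely\\
 & generated $\Fp[t,t^{-1}]$-module
\end{tabular}
\end{center}
Moreover,
\[
\ent(\F)=\dim_{\Fp(t)}\bigl(\Fp(t)\otimes_{\Fp[t]}M\bigr)\cdot\log p,
\]
and this is zero if and only if $\F$ is equicontinuous. All these conditions are decidable, and the dimension is computable.
\end{proposition}
\begin{proof}
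We use three standard facts. The zero divisors on $M$ form the union of the associated primes. The radical of $\Ann(M)$ is their intersection. The module $M$ contains a copy of each $R[t]/\pp$, and it has a finite filtration whose factors are quotients of these rings.

By duality, open subgroups $U\leq T$ correspond to finite subspaces $U^\perp\leq M$, and $(\F^{-n}(U))^\perp=t^nU^\perp$. Also $(\Ker\F^n)^\perp=t^nM$.

The map $\F$ is surjective if and only if $t$ is injective on $M$, and it is injective if and only if $tM=M$. This gives the first two rows.

The finite configurations $y\in\Ker\F$ correspond to the elements of $\Hom_R(M/tM,R)$, by sending $y$ to $m\mapsto\sum_v(u^vm)(y)\,u^{-v}$. Thus $\F$ is pre-injective if and only if $M/tM$ is $R$-torsion. This means that $t$ is surjective, equivalently injective, on the finite-dimensional space $\mathrm{Frac}(R)\otimes_RM$. The associated primes of this localization come from the $\pp$ with $\pp\cap R=0$, which gives the third row.

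We have $\F^a=\F^b$ for some $a<b$ if and only if $\Ann(M)\cap\Fp[t]\neq0$, since the proper quotients of $\Fp[t]$ are finite. This gives the fourth row.

By Lemma~\ref{trans}, $\F$ is transitive if and only if $t$ is injective and no power $t^n$, $n\geq1$, preserves a non-zero finite subspace. This says that $M$ is torsion-free over $\Fp[t]$, which is the fifth row.

By Lemma~\ref{strong}, $\F$ is strongly transitive if and only if $t$ is injective and $\bigcap_nt^nM=0$. By Krull's intersection theorem, this intersection consists of the elements killed by some $1-at$ with $a\in R[t]$. The sixth row follows.

Finally, $\bigcap_{n\geq0}\F^{-n}(U)$ is trivial if and only if $U^\perp$ generates $M$ over $\Fp[t]$. The same holds in the two-sided case with $\Fp[t,t^{-1}]$. Together with the third standard fact, this gives the last two rows.

For $E=U^\perp$, the index in~\eqref{entropy} equals $|E+tE+\dots+t^{n-1}E|$. Write the module $\Fp[t]E$ as the sum of a free module of rank $s$ and a finite one. The dimension of $E+\dots+t^{n-1}E$ is then $sn+O(1)$. Taking the supremum over $E$ gives the entropy formula (cf.~\cite{Wei,CDKM}). The entropy vanishes if and only if $M$ is $\Fp[t]$-torsion. As $M$ is finitely generated over $R[t]$, this means $\Ann(M)\cap\Fp[t]\neq0$.

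The associated primes of a finitely presented module over $R[t]$ are computable~\cite{GTZ,Rut}. Gr\"obner bases decide ideal membership and finiteness of ring extensions, and they compute intersections with subrings. They also compute the dimension, finite or not, of a finitely presented $\Fp(t)[u_1^{\pm1},\dots,u_d^{\pm1}]$-module as a vector space over $\Fp(t)$. See~\cite{GP} for these algorithms; Laurent rings are handled by adjoining variables for the inverses.
\end{proof}

\subsection{The non-abelian factors}

Let $\F$ be a GCA on $T=\prod_{j=1}^kS(\Lambda_j,\alpha_j)$. We adapt the permutation of simple factors used in~\cite{CDM}. As a group, $T\cong S^I$, where $I$ is the disjoint union of the sets $I_j=\zd/\Lambda_j$. Let $\pi_i:T\to S$ be the projections.

By Lemma~\ref{simple}(3), the image of $\pi_i\circ\F$ is a power of $S$, so it is trivial or equal to $S$. In the second case, $\pi_i\circ\F=\theta_i\circ\pi_{f(i)}$ for a unique $f(i)\in I$ and some $\theta_i\in\Aut(S)$. The partial map $f:I\to I$ commutes with translations. It therefore has the form
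\[
f(j,\,v+\Lambda_j)=(g(j),\,v+v_j+\Lambda_{g(j)}),
\]
where $g$ is a partial map of $\{1,\dots,k\}$ and $\Lambda_j\leq\Lambda_{g(j)}$. By Lemma~\ref{simple}(1), $g$ and the $v_j$ can be read off the local rule of $\F$.

Along a cycle $C$ of $g$, the lattices $\Lambda_j$ are all equal to one lattice $\Lambda_C$. We put
\[
\delta_C=\sum_{j\in C}v_j,\qquad n_C=[\zd:\Lambda_C+\ZZ\delta_C]\in\NN\cup\{\infty\}.
\]
We say that $C$ \emph{drifts} if $\delta_C$ has infinite order modulo $\Lambda_C$.

\begin{proposition}\label{nonabelian}
The following facts hold:\\
$(1)$ $\F$ is surjective if and only if it is injective, if and only if $g$ is a permutation;\\
$(2)$ $\F$ is pre-injective if and only if every $j$ with $\Lambda_j=0$ is in the image of $g$;\\
$(3)$ $\F$ is equicontinuous if and only if no cycle drifts;\\
$(4)$ $\F$ is transitive if and only if $g$ is a permutation and every cycle drifts;\\
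$(5)$ $\F$ is not strongly transitive;\\
$(6)$ $\F$ is expansive if and only if $g$ is a permutation and every $n_C$ is finite;\\
$(7)$ $\F$ is positively expansive if and only if every $\Lambda_j$ has finite index;\\
$(8)$ $\ent(\F)=\sum_Cn_C\log|S|$, where the sum is over the drifting cycles.
\end{proposition}
\begin{proof}
The map $\F$ is surjective if and only if $f$ is total and injective, and it is injective if and only if $f$ is surjective. Now $f$ maps $I_j$ onto $I_{g(j)}$, and it does so bijectively when $j$ lies on a cycle. This gives $(1)$, and then $(5)$ by Lemma~\ref{strong}. The kernel of $\F$ is the product of the $S(\Lambda_j,\alpha_j)$ with $j$ outside the image of $g$. Such a factor has a non-trivial finite configuration exactly when $\Lambda_j=0$, which gives $(2)$.

For a finite $J\subseteq I$ we have $\F^{-n}(U_J)=U_{f^n(J)}$. For each cycle $C$, the map $f$ permutes $I_C=\bigcup_{j\in C}I_j$, and $f^{|C|}$ acts there as the translation by $\delta_C$. So $I_C$ splits into $n_C$ orbits, all infinite if $C$ drifts and all finite otherwise. Every other point of $I$ enters some $I_C$, or leaves the domain of $f$, within $k$ steps.

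Equicontinuity means that all the forward orbits of $f$ are finite, which gives $(3)$. By Lemma~\ref{trans}, transitivity means that $f$ is bijective and has no periodic point, which gives $(4)$. Expansivity means that $f$ is bijective with finitely many orbits, which gives $(6)$.

Positive expansivity means that finitely many forward orbits cover $I$. This holds if $I$ is finite. Conversely, a forward orbit meets $I_j$ at most once if $j$ is not on a cycle. If $j\in C$, it meets $I_j$ in the empty set or in a ray $i+\NN\delta_C$. Finitely many rays cannot cover $I_j$ if $C$ drifts, and they are finite sets otherwise. Hence every $I_j$ is finite, which gives $(7)$.

The index in~\eqref{entropy} for $U_J$ is $|S|^{|J\cup\dots\cup f^{n-1}(J)|}$. The exponent is $sn+O(1)$, where $s$ is the number of infinite orbits in the sets $I_C$ that are reached from $J$. This gives $(8)$.
\end{proof}

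\subsection{Decidability of dynamical properties}

We can now state our main result.

\begin{theorem}\label{main}
Let $X\leq G^\zd$ be a group shift, where $G$ is any finite group and $d\geq1$. Let $T_0,\dots,T_{r-1}$ be the elementary group shifts computed from $X$ by Algorithm~\ref{decomp}. Let $\F$ be any GCA on $X$, and let $\F_i$ be the GCA it induces on $T_i$.\\
$(1)$ $\F$ is surjective (resp., injective, pre-injective, equicontinuous, transitive, strongly transitive, positively expansive, expansive) if and only if every $\F_i$ is.\\
$(2)$ $\ent(\F)=\sum_i\ent(\F_i)$. This quantity is infinite or the logarithm of a positive integer, and it is zero if and only if $\F$ is equicontinuous.\\
$(3)$ There is an algorithm which, given $d$, $G$, $X$ and $\F$, decides all the properties in $(1)$ and computes $\exp\ent(\F)\in\NN\cup\{\infty\}$ exactly. It also decides sensitivity, mixing, weak mixing, total transitivity, ergodicity, and denseness of periodic orbits.
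\end{theorem}
\begin{proof}
Item $(1)$ and the sum formula follow by applying Theorem~\ref{transfer} to each pair $X_{i+1}\trianglelefteq X_i$. By Propositions~\ref{abelian} and~\ref{nonabelian}, each $\ent(\F_i)$ is infinite or the logarithm of a positive integer, and it vanishes exactly when $\F_i$ is equicontinuous. This proves $(2)$.

The same two propositions decide the basic properties and compute the entropy on each factor. The remaining properties in $(3)$ reduce to equicontinuity, transitivity or surjectivity, by Lemma~\ref{trans} and Proposition~\ref{bk}. Here we also use that a map with dense periodic orbits is surjective.
\end{proof}

On full shifts, openness is equivalent to surjectivity (see~\cite{CDM} for $d=1$). This fails already for finite group shifts, so openness needs its own argument.

\begin{corollary}
It is decidable whether a GCA on a group shift is open.
\end{corollary}
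\begin{proof}
A surjective homomorphism of compact groups is open. Hence $\F$ is open if and only if $Y=\F(X)$ has finite index in $X$. This index is the product of the indices $[T_i:Y_i]$, where $Y_i$ is the image of $Y\cap X_i$ in $T_i$, a computable group shift.

If $T_i$ is abelian, we test with a Gr\"obner basis whether the dual module of $T_i/Y_i$ is finite. Otherwise, $Y_i$ has finite index if and only if it contains every factor $S(\Lambda_j,\alpha_j)$ with $\Lambda_j$ of infinite index. Indeed, if the index is finite, the normal core of $Y_i$ is open and shift-invariant, so it equals $U_J$ for a finite translation-invariant $J$. The converse is clear.
\end{proof}

For $d=1$, the next corollary answers Question~1 of~\cite{CDM}. Example~\ref{ex1} shows that it does not extend to group shifts.

\begin{corollary}
Let $\F$ be a GCA on the full shift $G^\zd$, and let $H\trianglelefteq G$ satisfy $\F(H^\zd)\leq H^\zd$. Then $\F$ is transitive if and only if the GCA induced on $H^\zd$ and on $(G/H)^\zd$ are both transitive.
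\end{corollary}
\begin{proof}
In view of Theorem~\ref{transfer}(1), we only need to show that transitivity passes to $H^\zd$. The verbal subgroups of $G^\zd$ are the full shifts over the verbal subgroups of $G$. So $X_i=G_i^\zd$ for a series $(G_i)$ of $G$, and every $\F_i$ is transitive by Theorem~\ref{main}. The groups $(H\cap G_i)^\zd$ form an $\F$-invariant series of $H^\zd$, whose factors are full shifts over normal subgroups of the $G_i/G_{i+1}$. By Theorem~\ref{transfer}(1), we may therefore assume that $G=\Fp^n$ or $G=S^k$.

If $G=\Fp^n$, then $M=R^n$. This module is torsion-free over $\Fp[t]$ if and only if the characteristic polynomial of $t$ is coprime, over $\mathrm{Frac}(R)$, to every non-zero element of $\Fp[t]$. The characteristic polynomial for $H$ divides the one for $G$, so it inherits this property.

If $G=S^k$, then $H$ is a subproduct. Since $g$ is a permutation, invariance forces the index set of $H$ to be a union of cycles of $g$. These cycles drift, and Proposition~\ref{nonabelian}(4) applies.
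\end{proof}

A non-abelian full shift carries no strongly transitive GCA~\cite{CDM,CDMst}. Our last example shows that a non-abelian group shift can carry one. It also shows why $X'$ cannot be computed by multiplying a bounded number of commutators.

\begin{example}\label{ex2}
Let $L=\{a\in\mathbb F_2^{\ZZ^2}:a_{(i,j+1)}=a_{(i,j)}+a_{(i+1,j)}\}$ be Ledrappier's shift. Its dual module is $\mathbb F_2[u,u^{-1},(1+u)^{-1}]$, where the cell $(i,j)$ corresponds to $u^i(1+u)^j$. Let $X=L\times L\times\mathbb F_2^{\ZZ^2}$, with the cell-wise product
\[
(a,b,c)(\hat a,\hat b,\hat c)=(a+\hat a,\ b+\hat b,\ c+\hat c+a\hat b).
\]
This is a non-abelian group shift. With $\Delta=\{(i,j):i,j\geq0,\ i+j\leq2\}$, put
\[
\Phi(a)_v=a_v+a_{v+(1,0)}+a_{v+(2,0)},\qquad\Psi(c)_v=\sum_{w\in\Delta}c_{v+w}.
\]
The values of $a\in L$ on $v+\Delta$ are $x,y,z,x+y,y+z,x+z$, where $x,y,z$ is the bottom row. Expanding gives $\Psi(ab)=\Phi(a)\Phi(b)$ for all $a,b\in L$. Hence $\F(a,b,c)=(\Phi(a),\Phi(b),\Psi(c))$ is a GCA on $X$.

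Let $N=\{(0,0,c)\}$. The dual modules of $N$ and $X/N$ are sums of copies of an integral domain, and in both cases $t$ acts as a non-zero non-unit of that domain. By Proposition~\ref{abelian} and Theorem~\ref{transfer}(1), $\F$ is strongly transitive.

Moreover, $X'=N$. Indeed, $X'\leq N$ contains every $(0,0,ab)$ with $a,b\in L$. A linear form $\sum\rho_{ij}c_{(i,j)}$ vanishing on all these elements gives the relation $\sum\rho_{ij}(u\hat u)^i\bigl((1+u)(1+\hat u)\bigr)^j=0$ in $\mathbb F_2(u,\hat u)$. The two products are algebraically independent, so the form is zero. Thus $X'$ has $2^{|D_n|}$ patterns on $D_n$, whereas the products of $k$ commutators have only $2^{O(kn)}$.
\end{example}

\section{Conclusion and further work}\label{concl}

The decomposition method for GCA does not depend on the phase space being a full shift. Once subgroups of the alphabet are replaced by verbal subgroups of the shift, it applies to every group shift over $\zd$. It then preserves all the basic properties in both directions, and it decides them.

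Two questions are not addressed here. The first is complexity. Our algorithm uses unbounded searches, both directly and through~\cite{BK}, and we prove no bound on its running time. On full shifts of fixed dimension, by contrast, entropy and strong transitivity can be determined in polynomial time~\cite{CDKM,CDMst}.

The second is the replacement of $\zd$ by a polycyclic group $\Gamma$, which is among the directions proposed in~\cite{CDMtr}. To follow our method one would need, in particular, an effective restriction of group shifts from $\Gamma^c$ to its diagonal, as in Lemma~\ref{tensor}. We do not know whether this is possible.

\end{document}
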